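\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}

\newtheorem{theo}{Theorem}
\newtheorem{corr}[theo]{Corollary}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Qc}{\mathcal{Q}}
\newcommand{\tF}{\widetilde F}
\newcommand{\eps}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[Closed geodesics and measured laminations]{Closed geodesics having bounded intersection with a measured lamination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
On a closed negatively curved surface, we count the closed geodesics of length at most $L$ whose intersection with a measured lamination without closed leaves is at most $T$. For a filling uniquely ergodic lamination, the logarithm of this number is asymptotic to $\sqrt{TL}$ times a function read along a Teichm\"uller ray. For a badly approximable lamination filling a subsurface with connected complement, we give a two-term expansion whose second term has order $(\log L)^2$.
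\end{abstract}

\maketitle

\section*{Introduction}

Let $\Sigma$ be a closed connected oriented surface with a Riemannian metric of negative curvature. Let $\Pc$ be the set of its oriented primitive closed geodesics, and write $\ell(\gamma)$ for the length of $\gamma$. Given a nonzero measured geodesic lamination $\lambda$, we write $\ell(\lambda)$ for its length and $i(\gamma,\lambda)$ for the transverse measure of $\gamma$, and we set
$$
N(T,L)=\sharp\{\gamma\in\Pc~:~\ell(\gamma)\leq L,~i(\gamma,\lambda)\leq T\}.
$$
If $\lambda$ is a non-separating simple closed geodesic and $n$ is an integer, Chaubet \cite{Ch1} proved that
\begin{equation}\label{eq:curve}
N(n,L)\sim\frac{(cL)^n}{n!}\,\frac{\e^{hL}}{hL},\quad L\to\infty,
\end{equation}
where $c>0$ and $h$ is the entropy of $\Sigma\setminus\lambda$. He also obtained asymptotics of this type for unions of disjoint simple closed geodesics.

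Weighted multicurves form a null set in the space of measured laminations. In this paper we determine the growth of $N(T,L)$, for fixed $T$, when $\lambda$ has no closed leaf. The situation is different, because a geodesic can now cross $\lambda$ an unbounded number of times at bounded cost.

Each minimal component of such a lamination fills a subsurface with geodesic boundary. Removing these subsurfaces leaves finitely many surfaces with geodesic boundary, which we call the \emph{free components}. We let $h_\lambda$ be the largest of their entropies, and $h_\lambda=0$ if there is none.

\begin{theo}\label{thm:general}
Let $\lambda$ be a measured lamination without closed leaves. The limit $\hh(\theta)=\lim_{L\to\infty}L^{-1}\log N(\theta L,L)$ exists for all $\theta>0$ and tends to $h_\lambda$ as $\theta\to0$. For every $T>0$,
\begin{equation}\label{eq:general}
\log N(T,L)-h_\lambda L\sim L\bigl(\hh(T/L)-h_\lambda\bigr),\quad L\to\infty.
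\end{equation}
Moreover there is $c>0$, independent of $T$, such that for large $L$ both sides are at least $c\sqrt{TL}$ if $h_\lambda=0$, and at least $cT(\log L)^2$ if $h_\lambda>0$.
\end{theo}

In particular, no formula of the shape $cL^k\e^{hL}$ holds for any such lamination. The next results make \eqref{eq:general} explicit.

Let $\Qc$ be the moduli space of unit area holomorphic quadratic differentials on $\Sigma$. We view its points as pairs $q=(\lambda,\nu)$ of measured laminations which jointly fill $\Sigma$ and satisfy $i(\lambda,\nu)=1$, modulo the mapping class group. The Teichm\"uller flow is $q_t=(\e^t\lambda,\e^{-t}\nu)$. Counting free homotopy classes, we define
$$
H(q)=\limsup_{R\to\infty}\frac1R\log\sharp\{\gamma~:~i(\gamma,\lambda)\leq R,~i(\gamma,\nu)\leq R\}.
$$
This function does not involve the metric of $\Sigma$. We will see that it is continuous and proper on $\Qc$, and that $H\geq\sqrt{2\pi|\chi(\Sigma)|}$.

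\begin{theo}\label{thm:filling}
Let $\lambda$ be minimal, filling and uniquely ergodic, and choose any $\nu$ such that $q=(\lambda,\nu)$ is a pair as above. Then for every $T>0$, as $L\to\infty$,
$$
\log N(T,L)\sim H(q_t)\sqrt{\frac{TL}{\ell(\lambda)}},\quad\text{where}\quad t=\frac12\log\frac{L}{T\ell(\lambda)}.
$$
\end{theo}

No recurrence is required of the ray $(q_t)$. Put $Z(L)=\log N(T,L)/\sqrt{TL/\ell(\lambda)}$.

\begin{corr}\label{cor:filling}
\emph{(a)} In Theorem \ref{thm:filling}, $Z(L)$ is bounded as $L\to\infty$ if and only if $(q_t)_{t\geq0}$ is relatively compact in $\Qc$. If $\lambda$ is an invariant lamination of a pseudo-Anosov map, then $Z(L)$ is asymptotic to a positive continuous periodic function of $\log L$.

\emph{(b)} For almost every $\lambda$ and every $T>0$ we have $\liminf Z=\min H$, $\limsup Z=\infty$, and
$$
\lim_{L\to\infty}\frac1{\log L}\int_{L_0}^L f(Z(r))\,\frac{\mathrm dr}{r}=\int_\Qc f\circ H\,\mathrm dm,\quad f\in C_c(]0,\infty[).
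$$
Here $m$ is the Masur--Veech probability measure and $L_0$ is such that $N(T,L_0)\geq1$.
\end{corr}

We turn to laminations which do not fill. Suppose that $\Sigma=Y\cup F$, where $Y$ and $F$ are compact connected subsurfaces meeting along their common geodesic boundary, and that $\lambda$ is minimal and fills $Y$. Then $h=h_\lambda>0$ is the entropy of $F$. Let $\Ac$ be the set of oriented geodesic arcs in $Y$ which are orthogonal to $\partial Y$ at both ends, and define
$$
\Psi(x)=\sup_{a\in\Ac}\frac{x-h\ell(a)}{i(a,\lambda)}.
$$
We say that $\lambda$ is \emph{badly approximable} if $\inf_{a\in\Ac}\ell(a)\,i(a,\lambda)>0$. This holds for the invariant laminations of every pseudo-Anosov map of $Y$ (Lemma \ref{lem:pa}).

\begin{theo}\label{thm:sub}
In this setting, assume that $\lambda$ is badly approximable. Then $\Psi(x)/x^2$ stays between two positive constants for large $x$, and for every $T>0$,
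$$
\log N(T,L)=hL+(1+o(1))\,T\,\Psi(\log L),\quad L\to\infty.
$$
\end{theo}

The second term can oscillate, as the simplest example shows.

\begin{corr}\label{cor:golden}
Assume in addition that $Y$ is a one-holed torus and that $\lambda$ is an invariant lamination of $\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$. Then, as $L\to\infty$, the ratio
$$
\frac{h\,\ell(\lambda)}{T}\cdot\frac{\log N(T,L)-hL}{(\log L)^2}
$$
has lower limit $5-2\sqrt5$ and upper limit $\sqrt5/4$.
\end{corr}

Two limitations should be noted. Our asymptotics concern $\log N$, whereas \eqref{eq:curve} concerns $N$ itself. We also do not treat laminations which have both closed and non-closed leaves.

The proof of Theorem \ref{thm:general} rests on the fact that two geodesic segments can be joined by a path of arbitrarily small transverse measure. This lets us cut very long closed geodesics into pieces and reassemble a few of the pieces within the budget $T$. Theorem \ref{thm:filling} then follows by renormalization. For Theorem \ref{thm:sub} we decompose a geodesic into its excursions out of $F$. As in \cite{Ch1,Ch2}, $n$ excursions contribute a factor of order $L^n/n!$, but here the dominant $n$ has order $\log L$.

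\subsection*{Related works}
Without any constraint, the growth of closed geodesics was found by Margulis \cite{Mar}. The closest earlier result is \cite{Ch1}. As far as we know, the order of $\log N(T,L)-h_\lambda L$ was not known for any lamination without closed leaves, and we have not seen it conjectured. Rays having finite intersection with a lamination were studied by Torkaman--Zhang \cite{TZ}. The function $\hh$ is a growth indicator in the sense of Quint \cite{Qu}, dual to a Manhattan curve \cite{Bu,CR}. By definition it describes the regime where $T$ is proportional to $L$. Constraints on self-intersections lead to a different problem, for which we refer to \cite{Mi,Sa,AS} and to the recent papers \cite{To,Pa}.

\subsection*{Organization of the paper}
\S\ref{sec:prelim} collects the geometric facts that we need. In \S\ref{sec:glue} we compare the regimes where $T$ is fixed and where $T$ is proportional to $L$. We study the function $H$ in \S\ref{sec:renorm}, and we count excursions out of a free component in \S\ref{sec:exc}. The results above are deduced in \S\ref{sec:proof}.

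\section{Preliminaries}\label{sec:prelim}

Throughout, $\lambda$ has no closed leaf and $h=h_\lambda$. The letters $c,C$ denote positive constants which may change from line to line and never depend on $L$.

\subsection{The universal cover}
Let $(X,d)$ be the universal cover of $\Sigma$ and $\Gamma$ the deck group. Fix a compact set $D\subset X$ with $\Gamma D=X$, and a point $o\in D$. We write $(y|z)_x=\frac12\bigl(d(x,y)+d(x,z)-d(y,z)\bigr)$. We use the following standard facts; see \cite{BH} for hyperbolic spaces and \cite{Co} for (G4).

\begin{itemize}
\item[(G1)] For each $K$ there are $R,K'$ with the following property. If a sequence $(x_j)_{j\in\Z}$ satisfies $d(x_j,x_{j+1})\geq R$ and $(x_{j-1}|x_{j+1})_{x_j}\leq K$, then the broken geodesic through it is a quasi-geodesic, and it lies within $K'$ of a geodesic line.
\item[(G2)] For each $\delta>0$ there is $K_0$ with the following property. Let $P,P'\subset X$ be closed convex sets at distance at least $\delta$, with common perpendicular $[p,p']$. If $x\in P$ and $y\in P'$, then $[x,y]$ passes within $K_0$ of $p$, and
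$$d(x,y)\geq d(x,p)+d(p,p')+d(p',y)-K_0.$$
\item[(G3)] An element $w\neq1$ of translation length $\ell(w)$ has at most $C_K\,\ell(w)$ conjugates whose axis meets a given ball of radius $K$.
\item[(G4)] Let $F\subset\Sigma$ be a compact connected subsurface with geodesic boundary, of entropy $h_F>0$. Let $\tF$ be a lift of $F$, with stabilizer $\Gamma_{\tF}$. For $p,p'\in\tF$ and $r\geq0$, the number of $s\in\Gamma_{\tF}$ with $d(p,sp')\leq r$ is at most $C\e^{h_Fr}$. If $p=p'$, it is at least $c\,\e^{h_Fr}$.
\end{itemize}

\subsection{The transverse measure}
We refer to \cite{CB} for the structure of laminations. For $x,y\in X$, let $d_\lambda(x,y)$ be the transverse measure of the segment $[x,y]$, which is zero if the segment lies in a leaf. Since there is no closed leaf, the transverse measure has no atom. Hence $d_\lambda$ is a continuous $\Gamma$-invariant pseudo-distance, and it is additive along geodesics. For $g\in\Gamma$ we have
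$$
i(g,\lambda)\leq d_\lambda(x,gx),\quad \ell(g)\leq d(x,gx),
$$
with equalities when $x$ lies on the axis of $g$. An open transverse arc which meets $\lambda$ has positive measure.

\begin{lemm}\label{lem:dense}
For every $\eta>0$ there is a finite set $E\subset\Gamma$ such that each $x\in D$ satisfies $d_\lambda(x,ko)<\eta$ for some $k\in E$. Moreover the set $A_\eta=\{a\in\Gamma:d_\lambda(o,ao)\leq\eta\}$ is infinite and generates $\Gamma$.
\end{lemm}

\begin{proof}
The function $x\mapsto\inf_kd_\lambda(x,ko)$ is continuous and $\Gamma$-invariant. It is constant on each leaf and on the closure of each complementary region. There are finitely many minimal components, and each leaf is dense in its component, so the function takes finitely many values. It therefore vanishes identically, and the first claim follows by compactness.

Given $g\in\Gamma$, divide $[o,go]$ into segments of measure at most $\eta/3$. Replace each division point by a point of $\Gamma o$ at $d_\lambda$-distance at most $\eta/3$. This writes $g$ as a product of elements of $A_\eta$. If $A_\eta$ were finite, then $A_{\eta'}=A_0$ for small $\eta'$. The subgroup $A_0$ would then be all of $\Gamma$, which is impossible as $\lambda\neq0$.
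\end{proof}

\subsection{Segments of small measure}
Let $B(t,r)$ be the set of $g\in\Gamma$ for which there are $x\in D$ and $y\in gD$ with
$$
d_\lambda(x,y)\leq t,\quad d(x,y)\leq r,
$$
and put $b(t,r)=\log\sharp B(t,r)$. If $[x,y]$ is cut into pieces of measure at most $t_j$ and length at most $r_j$, then
\begin{equation}\label{eq:cut}
g\in B(t_1,r_1)\cdots B(t_n,r_n).
\end{equation}
Let $M(T,L)$ be the number of conjugacy classes of $\Gamma$, primitive or not and including the trivial one, with $i(\cdot,\lambda)\leq T$ and $\ell\leq L$. Then
\begin{equation}\label{eq:compare}
N(T,L)\leq M(T,L)\leq1+CL\,N(T,L),\qquad M(T,L)\leq\sharp B(T,L).
\end{equation}
By (G4), or trivially if $h=0$, we also have
\begin{equation}\label{eq:filler}
b(0,r)\geq hr-C.
\end{equation}
For a closed set $W\subset\Sigma$, define $B_W(t,r)$ by requiring in addition that $[x,y]$ projects into $W$.

\begin{lemm}\label{lem:small}
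Let $(W,h_W)=(\Sigma,h)$, or let $(W,h_W)=(Y,0)$ when $\lambda$ is minimal and fills the subsurface $Y$. For every $h'>h_W$ there are $\theta,C>0$ such that $\sharp B_W(\theta r,r)\leq C\e^{h'r}$ for $r\geq1$.
\end{lemm}

\begin{proof}
We first show that $\sharp B_W(0,r)\leq Cr^C\e^{h_Wr}$. A segment of measure zero lies in a leaf or in the closure of a complementary region $U$. If $W=Y$, we intersect $U$ with a lift of $Y$. There are finitely many regions modulo $\Gamma$. Each has a convex core on which its stabilizer acts cocompactly: a point, a line, or, only if $W=\Sigma$, a lift of a free component. Outside a fixed neighborhood of the core, $U$ is a disjoint union of spikes. There are finitely many spikes modulo the stabilizer, and each lies within distance $1$ of a half-leaf.

A segment contained in a leaf or in a spike stays within distance $1$ of a lift of a simple geodesic. By Birman--Series \cite{BS}, segments of simple geodesics of length $r$ follow only polynomially many sequences of tiles, so these segments give polynomially many $g$. This statement does not depend on the metric, by the stability of quasi-geodesics.

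Any other segment has both endpoints within $r+C$ of the core. Write $g=g_1^{-1}g_2$, where $g_1D$ and $g_2D$ contain the endpoints. Modulo the stabilizer there are $O(r)$ choices for $g_1$. The projections of the endpoints on the core are at most $r$ apart, which leaves $O(r\e^{h_Wr})$ choices for a tile containing the second projection. There are then $O(r)$ choices for $g_2$. This proves the bound.

Now take $h_W<h''<h'$, and choose $\tau$ with $\sharp B_W(0,\tau)\leq\e^{h''\tau}$. By compactness, $B_W(\eta,\tau)=B_W(0,\tau)$ for some $\eta>0$. Cut a segment of length at most $r$ and measure at most $\theta r$ into $n=\lceil r/\tau\rceil$ pieces of length at most $\tau$. At most $\theta r/\eta$ of them have measure greater than $\eta$. Hence
$$
\sharp B_W(\theta r,r)\leq\e^{h''\tau n}\sum_{k\leq\theta r/\eta}\binom nk\bigl(\sharp B(\infty,\tau)\bigr)^k,
$$
which is $O(\e^{h'r})$ when $\theta$ is small.
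\end{proof}

\section{Cutting and gluing}\label{sec:glue}

Here we prove \eqref{eq:general} up to an error of order $\log L$.

\subsection{Gluing at small cost}
Inserting elements of a finite set in order to prevent cancellations is a classical device; see for instance the extension lemma of \cite{Ya}. We need the inserted elements to have small transverse measure.

\begin{lemm}\label{lem:glue}
For every $\eta>0$ there is $C_\eta$ such that for all $n\geq1$, $t_j\geq0$ and $r_j\geq2$,
$$
\log M\Bigl(\sum_{j=1}^n(t_j+\eta),\sum_{j=1}^n(r_j+C_\eta)\Bigr)\geq\sum_{j=1}^n\bigl(b(t_j,r_j)-C_\eta\log r_j\bigr).
$$
\end{lemm}

\begin{proof}
Constants in this proof depend on $\eta$. Apply Lemma \ref{lem:dense} with $\eta/5$ to obtain $E$ and $A=A_{\eta/5}$. Choose distinct $a_m\in A$ with $a_mo\to\xi$ and $a_m^{-1}o\to\zeta$ in $\partial X$. Stabilizers of boundary points are cyclic and $A$ generates $\Gamma$, so there are $u_0,v_0\in A$ with $u_0\xi\neq\xi$ and $v_0\zeta\neq\zeta$. Set
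$$
\mathcal F_m=\bigl\{ua_mv^{-1}~:~u\in\{1,u_0\},~v\in\{1,v_0\}\bigr\}.
$$
For $f=ua_mv^{-1}$ we have $d_\lambda(o,fo)\leq3\eta/5$, while $fo\to u\xi$ and $f^{-1}o\to v\zeta$ as $m\to\infty$. By hyperbolicity, no point has a large Gromov product with both $\xi$ and $u_0\xi$, or with both $\zeta$ and $v_0\zeta$. So there is $K$ such that, for all large $m$ and all $y,z\in X$, some $f\in\mathcal F_m$ satisfies
\begin{equation}\label{eq:connector}
(fo|y)_o\leq K,\quad(f^{-1}o|z)_o\leq K.
\end{equation}
Let $R,K'$ be given by (G1), and fix $m$ so large that $d(o,fo)\geq R$ on $\mathcal F=\mathcal F_m$.

For each $g\in B(t_j,r_j)$ there are $k,k'\in E$ such that $g'=k^{-1}gk'$ satisfies
$$
d_\lambda(o,g'o)\leq t_j+2\eta/5,\quad d(o,g'o)\leq r_j+C.
$$
Let $S_j$ be the set of those $g'$ with $d(o,g'o)\geq R$. Then $\sharp S_j\geq c\,\sharp B(t_j,r_j)-C$. After enlarging $C_\eta$, we may discard the indices for which $b(t_j,r_j)$ is below a given constant. So we assume $\sharp S_j\geq c\,\sharp B(t_j,r_j)$ for all $j$.

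Take $g_j\in S_j$ for $j\in\Z/n\Z$. Choose $f_j\in\mathcal F$ satisfying \eqref{eq:connector} with $y=g_j^{-1}o$ and $z=g_{j+1}o$, and put $w=g_1f_1\cdots g_nf_n$. Then
$$
i(w,\lambda)\leq\sum(t_j+\eta),\quad\ell(w)\leq\sum(r_j+C).
$$
The points $o,\ g_1o,\ g_1f_1o,\dots$, extended periodically by $w$, satisfy the hypothesis of (G1). Thus $w\neq1$, and these points lie within $K'$ of its axis.

By (G3), the conjugacy class leaves at most $C\sum r_j$ choices for $w$. Given $w$ and $g_1,f_1,\dots,f_{j-1}$, the next point lies near the axis and within $r_j+C$ of a known point. This leaves at most $Cr_j$ choices for $(g_j,f_j)$. As $r_j\geq2$, each class arises from at most $\prod r_j^{C}$ tuples.
\end{proof}

\subsection{The linear regime}

\begin{prop}\label{prop:linear}
The limit $\hh(\theta)=\lim L^{-1}\log M(\theta L,L)$ exists for every $\theta>0$. The function $\hh$ is concave and nondecreasing, and $\hh(\theta)\to h$ as $\theta\to0$. For $t\geq0$, $r\geq2$ and $\eta>0$ we have
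\begin{equation}\label{eq:upperb}
b(t,r)\leq(r+C_\eta)\,\hh\Bigl(\frac{t+\eta}{r+C_\eta}\Bigr)+C_\eta\log r.
\end{equation}
\end{prop}

\begin{proof}
First define $\hh$ as an upper limit. It is nondecreasing and bounded. Applying Lemma \ref{lem:glue} to $n$ copies of $(t,r)$ and letting $n\to\infty$ gives \eqref{eq:upperb}.

Let $s_1,s_2\geq0$ with $s_1+s_2=1$, and let $\theta>s_1\theta_1+s_2\theta_2$. By \eqref{eq:compare}, there are arbitrarily large $L_k$ with $b(\theta_kL_k,L_k)\geq(\hh(\theta_k)-\eps)L_k$. Apply Lemma \ref{lem:glue} with $\eta=1$ to $\lfloor s_kL/(L_k+C_1)\rfloor$ copies of $(\theta_kL_k,L_k)$, for $k=1,2$. Letting $L\to\infty$, then $L_k\to\infty$ and $\eps\to0$, we get
$$
\liminf_{L\to\infty}L^{-1}\log M(\theta L,L)\geq s_1\hh(\theta_1)+s_2\hh(\theta_2).
$$
Hence $\theta\mapsto\hh(\theta+)$ is concave, and so continuous. It follows that $\hh$ is continuous and concave, and that the upper limit is a limit. Finally, \eqref{eq:filler} and \eqref{eq:upperb} give $\hh\geq h$, while Lemma \ref{lem:small} gives $\hh(0+)\leq h$.
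\end{proof}

We set
$$
\Phi(t,r)=r\bigl(\hh(t/r)-h\bigr).
$$
This function is homogeneous of degree one. By Proposition \ref{prop:linear}, it is nondecreasing in each variable.

\subsection{A fixed budget}

\begin{prop}\label{prop:fixed}
For all $T,\eps>0$ there is $C$ such that for large $L$,
$$
(1-\eps)\Phi(T,L)-C\log L\leq\log M(T,L)-hL\leq(1+\eps)\Phi(T,L)+C\log L.
$$
\end{prop}

\begin{proof}
The upper bound follows from \eqref{eq:compare} and \eqref{eq:upperb} with $\eta=\eps T$, as soon as $C_\eta\leq\eps L$.

We prove the lower bound with $6\eps$ in place of $\eps$, where $1/\eps>6$ is an integer. Fix a large $L$, and then an integer $m$ so large that
$$
\log M(mT,mL)\geq m\bigl(L\,\hh(T/L)-1\bigr).
$$
Each class counted here has a representative $g$ with a segment $[x,gx]$, $x\in D$, of measure at most $mT$ and length at most $mL$. Cut this segment whenever the length travelled reaches a multiple of $\eps L$, and whenever the measure crossed first reaches a multiple of $\eps T$. After adding trivial pieces, we get exactly $n=2m/\eps$ pieces.

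Round the measure of the $j$-th piece up to a multiple $t_j$ of $\eps^2T$, and round its length up to an integer $r_j\geq2$. Then
\begin{equation}\label{eq:types}
t_j\leq\eps T,\quad r_j\leq\eps L+2,\quad\sum t_j\leq(1+2\eps)mT,\quad\sum r_j\leq mL+2n.
\end{equation}
There are at most $L^{2n}$ such sequences $(t_j,r_j)$. Put $e_j=b(t_j,r_j)-hr_j$. By \eqref{eq:cut}, one of the sequences satisfies
$$
\sum_{j=1}^ne_j\geq m\bigl(\Phi(T,L)-C\log L\bigr),
$$
with $C$ independent of $m$.

We now select a bounded number of pieces. Consider the polytope of all $z\in[0,1]^n$ such that
$$
\sum z_jt_j\leq(1-4\eps)T,\quad\sum z_jr_j\leq(1-5\eps)L,\quad\sum z_j\leq2/\eps.
$$
By \eqref{eq:types}, it contains the point all of whose coordinates equal $(1-6\eps)/m$. The form $\sum z_je_j$ is maximal at a vertex, and a vertex has at most three non-integer coordinates. Round these up when $e_j\geq0$, and down otherwise. We obtain a set $J$ of at most $2/\eps+3$ indices with
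$$
\sum_Jt_j\leq(1-\eps)T,\quad\sum_Jr_j\leq(1-\eps)L,\quad\sum_Je_j\geq(1-6\eps)\Phi(T,L)-C\log L.
$$
Let $\eta=\eps T/(2/\eps+4)$. Apply Lemma \ref{lem:glue} to the pieces indexed by $J$, together with one more piece
$$
t_0=0,\quad r_0=L-\sum_Jr_j-(\sharp J+1)C_\eta.
$$
We have $r_0\geq2$ for large $L$. Using \eqref{eq:filler} for this piece, we get
$$
\log M(T,L)\geq hL+\sum_Je_j-C\log L. \qedhere
$$
\end{proof}

\section{A renormalization argument}\label{sec:renorm}

In this section we express $\hh(\theta)$, for small $\theta$, in terms of the Teichm\"uller flow.

\subsection{The function $H$}
A filling pair $q=(\lambda,\nu)$ with $i(\lambda,\nu)=1$ defines a singular flat metric of area one \cite{GM}, and every $\lambda$ belongs to such a pair \cite{HM}. The flat length $\ell_q$ of a free homotopy class is comparable to $\ell$, and
\begin{equation}\label{eq:flat}
\max\bigl(i(\gamma,\lambda),i(\gamma,\nu)\bigr)\leq\ell_q(\gamma)\leq i(\gamma,\lambda)+i(\gamma,\nu).
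\end{equation}
We also use that $i$ and $\ell$ are continuous on geodesic currents, and that the currents of length one form a compact set \cite{Bo}.

\begin{lemm}\label{lem:H}
The function $H$ is continuous and proper on $\Qc$, and $H\geq\sqrt{2\pi|\chi(\Sigma)|}$.
\end{lemm}

\begin{proof}
By compactness of the unit currents, replacing $q$ by a nearby pair multiplies the left hand side of \eqref{eq:flat} by a factor close to $1$, uniformly in $\gamma$. Hence $H$ is continuous.

By \eqref{eq:flat}, $H(q)$ is at least the exponential growth rate $h_q$ of the number of classes with $\ell_q\leq R$. Katok \cite{Ka} proved that for a smooth metric of area $V$, this rate is at least $\sqrt{2\pi|\chi(\Sigma)|/V}$. Approximating the flat metric from above by smooth metrics gives the lower bound.

If $q$ leaves every compact set, then some simple closed curve $\alpha$ has small extremal length, and hence flat length at most $\delta$, with $\delta\to0$. In the flat universal cover, choose an axis of $\alpha$ through a singular point $x$. On one side of the axis, the angle at $x$ is at least $3\pi/2$. So the points of the ball of radius $2$ about $x$ whose projection on the axis is $x$ cover an area of at least $\pi>1$. Two of them therefore differ by some $f\in\Gamma\setminus\{1\}$.

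The element $f$ moves $x$ by at most $4$. It is not a power of $\alpha$, since nontrivial powers of $\alpha$ move the projection. Thus $\alpha$ and $f$ do not commute, and they generate a free group. The products $\alpha^{k_1}f\cdots\alpha^{k_n}f$ with $1\leq k_j\leq1/\delta$ are distinct and move $x$ by at most $5n$. Since $h_q$ is also the growth rate of orbits \cite{CK}, we get $H(q)\geq\frac15\log\lfloor1/\delta\rfloor$.
\end{proof}

\subsection{Small intersection rates}
Fix $q=(\lambda,\nu)$. For $u,v>0$ set
$$
G(u,v)=\limsup_{R\to\infty}\frac1R\log\sharp\{\gamma~:~i(\gamma,\lambda)\leq uR,~i(\gamma,\nu)\leq vR\}.
$$
This function is homogeneous of degree one and nondecreasing in each variable. Directly from the definitions,
\begin{equation}\label{eq:scaling}
G(u,v)=\sqrt{uv}\,H(q_t),\quad\e^{2t}=v/u.
\end{equation}

\begin{prop}\label{prop:renorm}
There is $c>0$ such that $\hh(\theta)\geq c\sqrt\theta$ for $0<\theta\leq1$. If $\lambda$ is minimal, filling and uniquely ergodic, then $\hh(\theta)\sim G(\theta,1/\ell(\lambda))$ as $\theta\to0$.
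\end{prop}

\begin{proof}
Take $C\geq1$ such that $\ell\leq C\bigl(i(\cdot,\lambda)+i(\cdot,\nu)\bigr)$. Then $\hh(\theta)\geq G(\theta,1)/2C$ for $\theta\leq1$. The first claim follows from \eqref{eq:scaling} and Lemma \ref{lem:H}.

Under the additional hypotheses, a current $\mu$ with $i(\mu,\lambda)=0$ is carried by the leaves of $\lambda$ and the diagonals of the complementary ideal polygons. The diagonals are not recurrent and carry no mass, so $\mu$ is a multiple of $\lambda$. Hence $i(\mu,\nu)=\kappa\,\ell(\mu)$, where $\kappa=1/\ell(\lambda)$. By compactness, for each $\eps>0$ there is $C_\eps$ such that
$$
|i(\gamma,\nu)-\kappa\,\ell(\gamma)|\leq\eps\,\ell(\gamma)+C_\eps\,i(\gamma,\lambda)
$$
for all $\gamma$. If $2\eps<\kappa$ and $C_\eps\theta\leq\eps$, this yields
$$
G(\theta,\kappa-2\eps)\leq\hh(\theta)\leq G(\theta,\kappa+2\eps).
$$
By monotonicity and homogeneity, $\hh(\theta)/G(\theta,\kappa)$ lies between $1-2\eps/\kappa$ and $1+2\eps/\kappa$.
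\end{proof}

\section{Counting excursions}\label{sec:exc}

We now assume $h>0$, and we let $F$ be a free component of entropy $h$. The lifts of $F$ are convex, have zero diameter for $d_\lambda$, and lie at mutual distance at least some $\delta>0$. We let $K_0$ be the corresponding constant in (G2).

\subsection{Lower bounds}

\begin{prop}\label{prop:lower}
There is $C_0$ with the following property. Let $\tF\neq\tF'$ be lifts of $F$, and put $\ell_0=d(\tF,\tF')$ and $i_0=d_\lambda(\tF,\tF')$. If $n\geq2$ is even, $ni_0\leq T$ and $n(\ell_0+C_0)\leq L/2$, then
$$
\log M(T,L)\geq hL+n\bigl(\log(L/n)-h\ell_0-C_0\bigr)-2\log L.
$$
\end{prop}

\begin{proof}
Let $[p,p']$ be the common perpendicular of $\tF$ and $\tF'$. For $k\geq1$, let $S_k$ be the set of $s\in\Gamma_{\tF}$ which do not preserve the boundary line through $p$ and satisfy
$$
(k-1)\Delta<d(p,sp)\leq k\Delta.
$$
The stabilizer of the line is cyclic. So by (G4) we can fix $\Delta$, independently of the lifts, such that $\sharp S_k\geq c\,\e^{hk\Delta}$ for all $k$. Define $S'_k\subset\Gamma_{\tF'}$ in the same way, using $p'$.

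Let $m=\lfloor(L-n\ell_0)/\Delta\rfloor$. Consider the words $w=s_1\cdots s_n$ with $s_j\in S_{k_j}$ for odd $j$, $s_j\in S'_{k_j}$ for even $j$, and $k_1+\dots+k_n=m$. Following the path $p,\ s_1p,\ s_1p',\ s_1s_2p',\ s_1s_2p,\dots$ shows that $\ell(w)\leq L$ and $i(w,\lambda)\leq ni_0\leq T$. If $C_0\geq\Delta$, the number of words is at least
$$
c^n\e^{hm\Delta}\binom{m-1}{n-1}\geq c^n\e^{h(L-n\ell_0-\Delta)}\Bigl(\frac{L}{2\Delta n}\Bigr)^{n-1}.
$$
It remains to see that each conjugacy class arises from at most $CL$ words.

Consider the simplicial tree dual to the lifts of $\partial F$. By the definition of $S_k$ and $S_k'$, the path through the vertices
$$
\tF',\quad\tF,\quad s_1\tF',\quad s_1s_2\tF,\quad\dots,\quad w\tF
$$
does not backtrack. It extends periodically to the axis of $w$ in the tree, and the listed vertices are equally spaced along it. So they are determined by $w$. An element preserving both $\tF$ and $\tF'$ fixes $p$ and is trivial. Hence the vertices determine $s_1,\dots,s_n$ in turn, and distinct words give distinct elements. Finally, the axis of $w$ in $X$ meets both $\tF$ and $\tF'$, so it passes within $K_0$ of $p$. We conclude by (G3).
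\end{proof}

The next statement is a version of Dirichlet's approximation theorem.

\begin{lemm}\label{lem:dirichlet}
There is $C$ such that for each $x\geq1$, there are lifts $\tF\neq\tF'$ of $F$ with $d(\tF,\tF')\leq Cx$ and $d_\lambda(\tF,\tF')\leq C/x$.
\end{lemm}

\begin{proof}
We may assume that $x$ is an integer. Fix $\tF$, and let $\rho:[0,\infty[\to X$ be a half-leaf in the boundary of the complementary region containing $\tF$. Then $d_\lambda(\tF,\rho(t))=0$ for all $t$. Let $\tau\subset\Sigma$ be a short geodesic arc crossing the minimal component of $\rho$. By minimality, the projection of $\rho|_{[0,Cx]}$ meets $\tau$ in at least $2x+1$ points. They are distinct, because the leaf is simple and not closed.

Label these points $z_0,\dots,z_{2x}$ along $\tau$. One of the subarcs $[z_{2j},z_{2j+2}]$ has measure at most $C/x$. Its measure is positive, since its interior meets $\lambda$. Lift it to a segment from $\rho(t)$ to $g\rho(t')$, with $t,t'\leq Cx$. Then $\tF'=g\tF$ satisfies $d(\tF,\tF')\leq Cx$ and $0<d_\lambda(\tF,\tF')\leq C/x$.
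\end{proof}

\subsection{An upper bound}

\begin{prop}\label{prop:upper}
Suppose that $\Sigma=Y\cup F$ as in the introduction, with $\lambda$ minimal and filling $Y$. Then $\Psi(x)\geq cx^2$ for large $x$. Moreover, for all $T,\eps>0$ and large $L$,
$$
\log M(T,L)\leq hL+T\,\Psi\bigl((1+\eps)\log L\bigr)+C.
$$
\end{prop}

\begin{proof}
Take the pair given by Lemma \ref{lem:dirichlet}. Replace $\tF'$ by the first lift of $F$ that the common perpendicular meets after leaving $\tF$. This does not increase either distance, and the new perpendicular projects to an arc of $\Ac$. Applying the lemma to a small multiple of $x$ gives $\Psi(x)\geq cx^2$.

By (G4) and Lemma \ref{lem:small}, the geodesics contained in $F$ or in $Y$ contribute $O(\e^{hL})$ to $M(T,L)$. For any other class $g$, the axis meets successive lifts $\tF_j$ of $F$, with $g\tF_j=\tF_{j+n}$ and $1\leq n\leq L/\delta$. The common perpendicular $\tilde a_j$ from $\tF_{j-1}$ to $\tF_j$ projects to some $a_j\in\Ac$. Let $k_j$ be the integer part of the distance from the end of $\tilde a_j$ to the origin of $\tilde a_{j+1}$. We have $\sum i(a_j,\lambda)=i(g,\lambda)$. Apply (G2) to each excursion, and the triangle inequality inside each $\tF_j$. This gives
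\begin{equation}\label{eq:constraints}
\sum_{j=1}^ni(a_j,\lambda)\leq T,\qquad\sum_{j=1}^n\bigl(\ell(a_j)+k_j\bigr)\leq L+nK_0.
\end{equation}

After conjugation, we may assume that $\tilde a_1$ is a prescribed lift of $a_1$. Given $\tilde a_j$, $k_j$ and $a_{j+1}$, (G4) leaves at most $C\e^{hk_j}$ choices for $\tilde a_{j+1}$. The element $g$ is determined by $\tilde a_{n+1}=g\tilde a_1$. So by \eqref{eq:constraints}, the data $(a_j,k_j)$ account for at most $C^n\e^{hL}\prod\e^{-h\ell(a_j)}$ classes. Since $n\leq L/\delta$, there are at most $(CL)^n/n!$ sequences $(k_j)$.

For $\beta\geq0$, we multiply each term by $\exp\bigl(\beta T-\beta\sum i(a_j,\lambda)\bigr)\geq1$ and sum over $n$. We obtain
\begin{equation}\label{eq:chernoff}
M(T,L)\leq C\exp\bigl(hL+\beta T+CL\,S(\beta)\bigr),\qquad S(\beta)=\sum_{a\in\Ac}\e^{-h\ell(a)-\beta i(a,\lambda)}.
\end{equation}
Take $\beta=\Psi((1+\eps)\log L)$. Then $h\ell(a)+\beta i(a,\lambda)\geq(1+\eps)\log L$ for all $a$. With $\eps'=\eps/(1+\eps)$, it follows that
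$$
L\,S(\beta)\leq\sum_{a\in\Ac}\e^{-\eps'(h\ell(a)+\beta i(a,\lambda))}.
$$

We claim that this sum stays bounded as $\beta\to\infty$. Only boundedly many arcs have a lift going from $D$ to a given tile $gD$. So by Lemma \ref{lem:small} for $W=Y$, there is $\theta>0$ such that $O(\e^{\eps'hr/2})$ arcs have length in $]r-1,r]$ and measure at most $\theta r$. The other arcs with length in this interval number $O(\e^{Cr})$, and each has weight at most $\e^{-\eps'\beta\theta r}$. Summing over integers $r\geq1$ proves the claim. As $\beta\to\infty$ with $L$, the result follows from \eqref{eq:chernoff}.
\end{proof}

\section{Proofs of the main results}\label{sec:proof}

By \eqref{eq:compare}, $\log N$ and $\log M$ differ by $O(\log L)$ as soon as $M\geq2$. It is therefore enough to work with $M$.

\subsection{Proof of Theorem \ref{thm:general}}
The assertions about $\hh$ are in Proposition \ref{prop:linear}. If $h=0$, then $\Phi(T,L)\geq c\sqrt{TL}$ for $L\geq T$, by Proposition \ref{prop:renorm}.

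If $h>0$, apply Lemma \ref{lem:dirichlet} with $x$ a small multiple of $\log L$. We get two lifts with $h\ell_0\leq\frac12\log L$ and $i_0\leq C/\log L$. Take the largest even $n\leq T(\log L)/C$ in Proposition \ref{prop:lower}. This gives
$$
\log M(T,L)-hL\geq cT(\log L)^2
$$
for large $L$. By the upper bound of Proposition \ref{prop:fixed}, $\Phi(T,L)$ satisfies the same inequality with a smaller $c$.

In both cases $\Phi(T,L)/\log L\to\infty$. Hence \eqref{eq:general} follows from Proposition \ref{prop:fixed}. \qed

\subsection{Proofs of Theorem \ref{thm:filling} and Corollary \ref{cor:filling}}
Here $h=0$. Theorem \ref{thm:general} and Proposition \ref{prop:renorm} give
$$
\log N(T,L)\sim L\,\hh(T/L)\sim G\bigl(T,L/\ell(\lambda)\bigr),
$$
and Theorem \ref{thm:filling} follows from \eqref{eq:scaling}. In other words, $Z(L)\sim H(q_t)$.

The first claim of (a) holds because $H$ is continuous and proper. For the second, take for $\nu$ the other invariant lamination, so that $(q_t)$ is periodic in $\Qc$.

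For (b) we use the theorems of Masur \cite{Mas} and Veech \cite{Ve}. Almost every lamination is minimal, filling and uniquely ergodic, and the Teichm\"uller flow is ergodic for $m$. The measure $m$ has full support, and it lies in the measure class induced by the product of the Thurston measures. By the theorems of Birkhoff and Fubini, for almost every $\lambda$ there is $\nu$ such that the ray $(q_t)_{t\geq0}$ equidistributes. In particular every tail of this ray is dense. Since $t$ is an affine function of $\log L$, (b) follows. \qed

\subsection{Proof of Theorem \ref{thm:sub}}
If $i(a,\lambda)\geq c/\ell(a)$ for all $a$, then $\Psi(x)\leq Cx^2$. The opposite bound is in Proposition \ref{prop:upper}. As $\Psi$ is convex, for large $x$ we have
$$
\Psi((1+\eps)x)\leq(1-\eps)\Psi(x)+\eps\Psi(2x)\leq(1+C\eps)\Psi(x).
$$
So Proposition \ref{prop:upper} gives the required upper bound.

Let $x=\log L$. Only finitely many arcs have $h\ell(a)\leq x$, so the supremum $\Psi(x)$ is attained at some $a$. This arc satisfies
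\begin{equation}\label{eq:optimal}
\ell(a)\leq x/h,\qquad c/x\leq i(a,\lambda)\leq x/\Psi(x)\leq C/x.
\end{equation}
Apply Proposition \ref{prop:lower} to the lifts of $F$ joined by a lift of $a$, with the largest even $n\leq T/i(a,\lambda)$. Since $n=O(x)$, we get
$$
\log M(T,L)\geq hL+T\,\Psi(x)-O(x\log x).
$$
This completes the proof. \qed

\subsection{Pseudo-Anosov laminations}
Let $\lambda,\nu$ be the invariant laminations of a pseudo-Anosov map of $Y$, with $i(\lambda,\nu)=1$. Collapsing each boundary component to a marked point, we get a flat surface. An arc $a\in\Ac$ is then represented by a chain of saddle connections. The numbers $i(a,\lambda)$ and $i(a,\nu)$ are the sums of the heights and of the widths of these saddle connections.

\begin{lemm}\label{lem:pa}
The lamination $\lambda$ is badly approximable.
\end{lemm}

\begin{proof}
The sum $i(a,\lambda)+i(a,\nu)$ is at least the length of a shortest saddle connection. The pseudo-Anosov map permutes the homotopy classes of arcs, and it multiplies the two terms by inverse factors. Some iterate makes them comparable, so the invariant product $i(a,\lambda)\,i(a,\nu)$ is bounded below. Finally $i(a,\nu)\leq C\ell(a)$.
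\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:golden}]
The flat surface is $\R^2/\Z^2$, marked at the origin. The laminations $\lambda,\nu$ correspond to $|\mathrm dv|,|\mathrm du|$, for two linear forms $u,v$ satisfying
$$
|u(m)v(m)|=|Q(m)|/\sqrt5,\qquad Q(m)=m_1^2-m_1m_2-m_2^2.
$$

We first compare lengths. Consider a sequence of arcs $a\in\Ac$ with $i(a,\lambda)\to0$. Their lengths tend to infinity. Any limit of their normalized length measures is flow invariant, and it is carried by geodesics of $Y$ which do not cross $\lambda$. By unique ergodicity, the associated current is $\alpha\lambda+\alpha'\partial Y$, with $\alpha,\alpha'\geq0$ and $\alpha\ell(\lambda)+\alpha'\ell(\partial Y)=1$. Since $d_\nu$ is continuous, $i(a,\nu)/\ell(a)\to\alpha$ along the corresponding subsequence. Hence
\begin{equation}\label{eq:arclength}
\ell(\lambda)\,i(a,\nu)\leq(1+o(1))\,\ell(a).
\end{equation}
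A simple arc cannot make a full turn inside a thin collar of $\partial Y$, since it would cross its own initial segment. So for simple arcs $\alpha'=0$, and \eqref{eq:arclength} is an asymptotic equality.

Now set $s(m)=h\ell(\lambda)|u(m)|/x$ and
$$
\Psi_0(x)=\max_{m\in\Z^2\setminus0}\frac{x-h\ell(\lambda)|u(m)|}{|v(m)|}=\frac{\sqrt5\,x^2}{h\ell(\lambda)}\,\max_{m\in\Z^2\setminus0}\frac{s(m)(1-s(m))}{|Q(m)|}.
$$
Let $\phi$ be the golden ratio. The vectors with $|Q|=1$ correspond to the units $\pm\phi^k$ of $\Z[\phi]$. On them, $s$ runs through a geometric progression of ratio $\phi$. As $x$ varies, the maximum of $s(1-s)$ over this progression oscillates between $\phi^{-3}=\sqrt5-2$ and $1/4$. The other vectors contribute at most $1/8<\phi^{-3}$. Thus $h\ell(\lambda)\Psi_0(x)/x^2$ has lower limit $5-2\sqrt5$ and upper limit $\sqrt5/4$.

It remains to check that $\Psi=\Psi_0+o(x^2)$. Let $a$ realize $\Psi(x)$, and let $m$ be one of its saddle connections. Then $|v(m)|\leq i(a,\lambda)$ and $|u(m)|\leq i(a,\nu)$. Together with \eqref{eq:optimal} and \eqref{eq:arclength}, this gives $\Psi\leq\Psi_0+o(x^2)$. Conversely, a vector realizing $\Psi_0(x)$ is primitive, with $|u(m)|$ of order $x$ and $|v(m)|$ of order $1/x$. It represents a simple arc, so the equality case of \eqref{eq:arclength} gives $\Psi\geq\Psi_0-o(x^2)$. We conclude by Theorem \ref{thm:sub}.
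\end{proof}

\end{document}
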